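# Drawing the strategies first: a short proof and a correction of the revelation principle for prospect-theoretic agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phade and Anantharam stated a revelation principle for agents with cumulative prospect theory (CPT) preferences, using mechanisms in which a mediator sends messages before the agents report. We give a short proof that works for arbitrary utility functions on lotteries. The mediator draws complete pure strategies independently of its messages, which removes the posterior computations of the original proof. We also show that one of the theorem's four assertions is false under the printed definition of belief-dominance. Our proof gives the other three exactly as stated. It gives the fourth once beliefs allow opponents to react to their messages. We settle the case that Phade and Anantharam left open under both definitions.

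## 1. Previous results and what is new

The classical revelation principle is proved by letting the mechanism play each agent's equilibrium strategy for her [G, M]. Phade and Anantharam [PA] showed that the principle fails for CPT agents. An agent can be indifferent between two lotteries and dislike their mixture, so the mechanism cannot secretly randomize on her behalf.

Their main theorem [PA, §3.1] makes four assertions. Each says that an allocation choice function implementable by a mechanism of a given class is truthfully implementable, in the same kind of equilibrium, by a direct mechanism of that class.

| Assertion | Equilibrium | Class of mechanisms |
|---|---|---|
| (i) | Bayes–Nash | mediated |
| (ii) | dominant | publicly mediated |
| (iii-a) | belief-dominant | publicly mediated |
| (iii-b) | belief-dominant | mediated |

They leave open the case of dominant equilibrium and general mediated mechanisms.

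Their proof occupies Appendices A and B of [PA], and I know of no other. Related work treats different models: Attar, Campioni, Mariotti and Pavan [ACMP] prove a revelation principle with private disclosures for competing principals, and Rivera Mora and Strack [RS] study dynamic mechanisms without expected utility.

This paper contributes the following.

1. **A short proof** of (i), (ii) and (iii-a) exactly as stated (Theorem 1). It uses no outside result and no property of CPT.
2. **The remaining cases, by the same argument.** Theorem 1 proves (iii-b) and the open case when beliefs range over the opponents' message-dependent behavior.
3. **A counterexample** to (iii-b) and to the open case under the printed definitions (Theorem 2). The printed theorem therefore cannot be proved in its entirety. Corollary 3 gives a necessary and sufficient condition for the printed conclusion of (iii-b).

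The idea of having the mediator perform the agents' randomization and tell them the result is from [PA]. Replacing a behavior strategy by a random pure strategy is Kuhn's device [K]. The simplification comes from applying that device to all possible messages at once.

## 2. Definitions

There are $n$ players, with finite type sets $\Theta_i$ and a finite allocation set $A$. Type $t$ of player $i$ evaluates lotteries by a function $W_i^t:\Delta(A)\to\mathbb R$. In [PA] this is the CPT value of the induced lottery on outcomes. Here it is arbitrary.

A **mediated mechanism** consists of:

- finite message sets $\Phi_i$ and a random message profile $\phi\in\Phi=\prod_i\Phi_i$, independent of the types;
- finite signal sets $\Psi_i$, with product $\Psi$;
- an allocation rule $h:\Phi\times\Psi\to\Delta(A)$.

Player $i$ sees $\phi_i$ and her type, and then sends a signal. The mechanism is **public** if the sets $\Phi_i$ coincide and $\phi_1=\dots=\phi_n$ with probability one. It is **direct** if $\Psi_i=\Theta_i$ for all $i$. In a direct mechanism, **truth-telling** means reporting one's type after every message.

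A strategy is a map $\tau_i:\Phi_i\times\Theta_i\to\Delta(\Psi_i)$. When distributions appear as signal arguments of $h$, we average over independent draws from them. A profile $\tau$ induces the allocation choice function

$$
f_\tau(\theta)=\mathbb E\,h\big(\phi,(\tau_j(\phi_j,\theta_j))_j\big).
$$

An equilibrium $\tau$ **implements** $f$ if $f_\tau=f$. For Bayes–Nash equilibrium, equality is required only on the support of the prior.

A **menu** for player $i$ is a map $L:\Psi_i\to\Delta(A)$, listing the lottery she expects from each signal. We say that $\tau_i$ is **optimal for $L$ at $(m,t)$** if every signal in the support of $\tau_i(m,t)$ maximizes $W_i^t\circ L$. The equilibrium notions differ in which menus they test. Below, $m$ ranges over player $i$'s messages of positive probability, and her signal is written before the others in $h$.

**Bayes–Nash equilibrium.** Given a prior $F$, the profile $\tau$ is an $F$-Bayes–Nash equilibrium if, for every $i$, $m$ and type $t$ of positive probability, $\tau_i$ is optimal at $(m,t)$ for

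$$
B(a)=\sum_{\theta_{-i}}F(\theta_{-i}\mid t)\;
\mathbb E\Big[h\big(\phi,a,(\tau_j(\phi_j,\theta_j))_{j\ne i}\big)\,\Big|\,\phi_i=m\Big].
\tag{1}
$$

**Dominance.** A **plan** of player $j$ is a map $p_j:\Phi_j\to\Psi_j$. A distribution $G$ on the opponents' plan profiles gives the menu

$$
C_G(a)=\sum_p G(p)\;
\mathbb E\Big[h\big(\phi,a,(p_j(\phi_j))_{j\ne i}\big)\,\Big|\,\phi_i=m\Big].
\tag{2}
$$

The profile $\tau$ is **belief-dominant against plans** if every $\tau_i$ is optimal at every $(m,t)$ for every $C_G$. It is **dominant against plans** if this holds for every point mass $G$. Allowing only constant plans gives **belief-dominance** and **dominance against signals**.

The printed definitions in [PA, §3.1] are (1) and the two notions against signals. The introduction of [PA] describes a belief-dominant strategy informally as "a best response to all the beliefs over the strategy profiles of the opponents". In a mediated mechanism, that description corresponds to the notion against plans.

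**For public mechanisms the two versions coincide.** Indeed, given $\phi_i=m$, a plan $p_j$ acts exactly as the constant signal $p_j(m)$.

## 3. The revelation principle

**Theorem 1.** *Let $\tau$ be a strategy profile in a mediated mechanism $M$. There are direct mediated mechanisms $M^{\mathrm{own}}$ and $M^{\mathrm{all}}$, in each of which truth-telling induces $f_\tau$, with the following properties.*

*(a) For every prior $F$, if $\tau$ is an $F$-Bayes–Nash equilibrium, then so is truth-telling in $M^{\mathrm{own}}$.*

*(b) If $\tau$ is dominant (respectively, belief-dominant) against plans, then so is truth-telling in $M^{\mathrm{all}}$. If $M$ is public, then so is $M^{\mathrm{all}}$.*

Part (a) is assertion (i). For public $M$, part (b) is exactly (ii) and (iii-a). For general $M$, it gives (iii-b) and the open case, with dominance taken against plans.

**Proof.** For each $i$, draw a table $S_i:\Phi_i\times\Theta_i\to\Psi_i$ whose entry $S_i(m,t)$ has law $\tau_i(m,t)$. Draw all entries independently of each other, of $\phi$, and of the types. On reports $r_1,\dots,r_n$, both direct mechanisms implement

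$$
h\big(\phi,(S_j(\phi_j,r_j))_j\big).
$$

In $M^{\mathrm{own}}$, player $i$'s message is $(\phi_i,S_i)$. In $M^{\mathrm{all}}$, it is $(\phi_i,S)$, where $S=(S_1,\dots,S_n)$. Thus $M^{\mathrm{all}}$ is public if $M$ is. (On the probability-zero message profiles whose copies of $S$ disagree, use player 1's copy.)

For any fixed $\theta$ and given $\phi$, the signals $S_j(\phi_j,\theta_j)$ are independent with laws $\tau_j(\phi_j,\theta_j)$. Hence truth-telling induces $f_\tau$.

Fix a player $i$, a type $t$, and a new message $(m,s_i)$ or $(m,s)$ of positive probability. Then $s_i(m,t)$ lies in the support of $\tau_i(m,t)$. It suffices to show that each menu $L'$ to be tested in the direct mechanism has the form

$$
L'(r)=L\big(s_i(m,r)\big)\qquad(r\in\Theta_i),
\tag{3}
$$

where $\tau_i$ is optimal for $L$ at $(m,t)$. For then $s_i(m,t)$ maximizes $W_i^t\circ L$, and so the report $r=t$ maximizes $W_i^t\circ L'$.

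*(a)* Here $t$ has positive probability, and the menu is

$$
L'(r)=\sum_{\theta_{-i}}F(\theta_{-i}\mid t)\;
\mathbb E\Big[h\big(\phi,s_i(m,r),(S_j(\phi_j,\theta_j))_{j\ne i}\big)\,\Big|\,\phi_i=m,\ S_i=s_i\Big].
$$

Since $S_i$ is independent of $(\phi,S_{-i})$, we may drop the condition $S_i=s_i$. Averaging over $S_{-i}$ then replaces each $S_j$ by $\tau_j$. This gives (3) with $L=B$.

*(b)* For a belief $G'$ on the opponents' plan profiles $q$ in $M^{\mathrm{all}}$, the menu is

$$
L'(r)=\sum_q G'(q)\;
\mathbb E\Big[h\big(\phi,s_i(m,r),(p_j^q(\phi_j))_{j\ne i}\big)\,\Big|\,\phi_i=m,\ S=s\Big],
$$

where $p_j^q(x)=s_j\big(x,q_j(x,s)\big)$ is a plan in $M$. Since $S$ is independent of $\phi$, we may drop the condition $S=s$. This gives (3) with $L=C_G$, where $G$ is the image of $G'$ under $q\mapsto p^q$. If $G'$ is a point mass, so is $G$. ∎

## 4. Assertion (iii-b) is false as printed

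Dominance against signals treats an opponent's signal as unrelated to her private message. A one-time pad [S] exploits this.

**Theorem 2.** *There are two expected-utility players and an allocation choice function $f$ such that:*

1. *a mediated mechanism implements $f$ with a profile that is belief-dominant, and hence dominant, against signals;*
2. *in no direct mediated mechanism does truth-telling both induce $f$ and satisfy dominance against signals. The same therefore holds for belief-dominance.*

Expected utility is CPT with linear probability weights, so the example lies within the model of [PA].

**Proof.** Let $\Theta_1=\{0,1\}$, $\Theta_2=\mathbb Z/3\mathbb Z$ and $A=\Theta_1\times\Theta_2$. Each player wants her coordinate of the allocation to equal her type:

$$
W_i^t(\mu)=\mu\{\alpha:\alpha_i=t\}.
$$

Define

$$
f(\theta_1,\theta_2)=
\begin{cases}
(\theta_1,\theta_2),&\theta_2\ne0,\\
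(1-\theta_1,\,0),&\theta_2=0.
\end{cases}
$$

*Part 1.* Send player 1 a constant message, and send player 2 a uniform key $k\in\mathbb Z/3\mathbb Z$. Take $\Psi_i=\Theta_i$ and

$$
h(k,\psi_1,\psi_2)=f(\psi_1,\psi_2-k).
$$

The strategies $\psi_1=\theta_1$ and $\psi_2=\theta_2+k$ induce $f$.

Whatever player 1 sends, player 2 gets $1$ from her prescribed signal and $0$ from any other. For each fixed $\psi_2$, the difference $\psi_2-k$ is uniform. So player 1 gets $2/3$ from her prescribed signal and $1/3$ from the other. These values are the same under every belief on the opponent's signal. The profile is therefore belief-dominant against signals, with strict incentives.

*Part 2.* Suppose truth-telling induces $f$ and is dominant against signals in a direct mediated mechanism with rule $g$. Consider type $0$ of player 1 facing the report $0$. For each of her messages $m$,

$$
W_1^0\big(\mathbb E[g(\phi,0,0)\mid\phi_1=m]\big)
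\ \ge\
W_1^0\big(\mathbb E[g(\phi,1,0)\mid\phi_1=m]\big).
$$

Since $W_1^0$ is linear, averaging over $m$ gives $W_1^0(f(0,0))\ge W_1^0(f(1,0))$. But $f(0,0)=(1,0)$ and $f(1,0)=(0,0)$, so this says $0\ge1$. ∎

**The faulty step in [PA].** The proof of (iii-b) in their Appendix A defines $G_{-i}$ as the marginal law of the opponents' signals. It then equates the lottery in the direct mechanism with the lottery under the belief $G_{-i}$. This replaces the joint law of $(\phi_{-i},\psi_{-i})$, given $\phi_i$, by the product of its marginals. In our example, the report $0$ from player 2 produces $\psi_2=k$. A truthful player 1 gets $0$ under the joint law and $2/3$ under the product.

If one keeps the printed conclusion of (iii-b), Theorem 1 identifies the weakest hypothesis that yields it. The argument uses the familiar link between dominance and equilibrium under all priors (see [BM]).

**Corollary 3.** *A function $f$ is truthfully implementable by a direct mediated mechanism, with belief-dominance against signals, if and only if $f=f_\tau$ for some profile $\tau$ of a mediated mechanism that is an $F$-Bayes–Nash equilibrium for every prior $F$.*

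**Proof.** For truth-telling in a direct mechanism, menu (1) equals menu (2) for the belief $G=F(\cdot\mid t)$ on constant plans. Every pair of a type $t$ and such a belief $G$ arises from a prior, namely $F=\delta_t\otimes G$. So truth-telling is belief-dominant against signals exactly when it is a Bayes–Nash equilibrium for every prior. This proves necessity. Sufficiency follows from Theorem 1(a), since $M^{\mathrm{own}}$ does not depend on $F$. ∎

## 5. Comparison with the original proof

The mediator of [PA] first draws $\phi$, and then draws only the row $S_i(\phi_i,\cdot)$ of each table. These rows are correlated with $\phi$. The original proof computes the marginals of the resulting distribution and expands the induced allocation as an iterated sum. It devotes Appendix B to a Bayes-rule identity and then checks the four assertions in turn.

Drawing the whole tables makes $\phi,S_1,\dots,S_n$ independent. There is then no new posterior to compute, and every case reduces to (3) by dropping an independent condition.

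Independence also lets the mediator publish the tables without revealing anything about $\phi$. Publishing the realized rows would leak private messages: in Theorem 2, player 2's row reveals her key. This is why the single argument (b) covers both dominance notions, with public or private messages.

**Size of the message sets.** Whole tables do not require exponentially many messages. The proof uses only the laws of the individual entries and the independence of $\phi,S_1,\dots,S_n$ and the types. So we may generate all entries of $S_i$ from one uniform number $U_i\in[0,1]$ by inverse distribution functions, as in the functional representation lemma [EK, Appendix B]. Each entry changes at most $|\Psi_i|-1$ times as $U_i$ increases. Hence $S_i$ takes at most

$$
|\Phi_i|\,|\Theta_i|\,(|\Psi_i|-1)+1
$$

values. Player $i$'s message set in $M^{\mathrm{own}}$ can therefore be taken of polynomial size, whereas the one constructed in [PA] has size $|\Phi_i|\,|\Psi_i|^{|\Theta_i|}$.
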